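\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\dist}{\operatorname{dist}}

\title{Generic regularity of free boundaries for the multiple membranes problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in dimensions at most three and for any number of membranes, the free boundaries of the multiple membranes problem are generically $C^1$ hypersurfaces without singular points. In dimension $n>3$, the singular set generically has zero $\mathcal H^{n-3}$ measure. The proof does not require a classification of blow-ups.
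\end{abstract}

\maketitle

\section{Introduction}

In the \emph{multiple membranes problem}, several elastic membranes are pressed against one another by external forces. Each pair of neighbors may touch, and the edge of its contact set is a free boundary.

The regularity of the membranes themselves is well understood. Chipot--Vergara-Caffarelli \cite{CV} obtained $C^{1,\alpha}$ solutions. The optimal $C^{1,1}$ estimate is due to Silvestre \cite{Sil} for two membranes, and to Savin--Yu \cite{SY1} for any number of membranes and the Laplacian. Wang--Zhou \cite{WZ1} proved it for stationary solutions of quasilinear equations, and used it to construct minimal spheres \cite{WZ2}.

Less is known about the free boundaries once there are three or more membranes, because they can cross. Savin--Yu classified the blow-ups in the plane \cite{SY1}. They proved $C^{1,\log}$ regularity near regular intersections for three membranes in all dimensions \cite{SY2}, and for any number of membranes in the plane \cite{SY3}. Singular points do occur, and in \cite{SY1} the classification of blow-ups in higher dimensions is left open.

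In this paper, we show that in dimensions $n\le3$ all singular points, of whatever type, disappear for almost every boundary datum in a monotone family. This is the analogue, for any number of membranes, of Schaeffer's conjecture for the obstacle problem.

\subsection{Notations and main results}

Let $U\subset\R^n$ be a bounded Lipschitz domain and $m\ge2$. Fix forces $g_1,\dots,g_m\in C^{1,1}(\overline U)$ with
\begin{equation}\label{eq:theta}
 \gamma_k:=g_{k+1}-g_k\ge\theta>0,\qquad k=1,\dots,m-1.
\end{equation}
By a \emph{minimizer} we mean $u=(u_1,\dots,u_m)\in H^1(U;\R^m)$ that minimizes
\[
 \sum_{j=1}^m\int_U\frac12|Du_j|^2+g_ju_j\,dx
 \quad\text{subject to}\quad u_1\le u_2\le\dots\le u_m
\]
among maps with the same boundary values. Minimizers belong to $C^{1,1}_{loc}(U)$ by \cite[Theorem 1.1]{SY1}; see also \cite[Theorem 1.1]{WZ1}. This is the only result on membranes that we use. The \emph{gaps} and the \emph{free boundaries} are
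\[
 w_k:=u_{k+1}-u_k,\qquad \Gamma_k:=U\cap\partial\{w_k>0\}.
\]

\begin{definition}
A \emph{cluster} at $x\in U$ is a maximal nonempty set $I$ of consecutive indices such that $w_k(x)=0$ for all $k\in I$. Its \emph{contact set} is $\Lambda_I:=\bigcap_{k\in I}\{w_k=0\}$. The cluster is \emph{singular} at $x$ if $\Lambda_I$ has Lebesgue density zero at $x$. The \emph{singular set} $\Sigma(u)$ consists of the points at which some cluster is singular.
\end{definition}

Let $J$ be a compact interval. We call minimizers $\{u^t\}_{t\in J}$ a \emph{monotone family} if there is $c>0$ such that, for all $k$ and all $t<t'$,
\begin{equation}\label{eq:monotone}
 w_k^{t'}\ge\big(1+c(t'-t)\big)\,w_k^t\quad\text{on }\partial U.
\end{equation}
No continuity in $t$ is required. If $J\subset(0,\infty)$ and $\varphi_1\le\dots\le\varphi_m$ are fixed boundary data, then the data $t\varphi_j$ give a monotone family. So do the data $\varphi_j+jt$ when $\varphi$ is bounded.

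Our main result is the following.

\begin{theorem}\label{thm:main}
Let $n\le3$, let $m\ge2$ be arbitrary, and let $\{u^t\}_{t\in J}$ be a monotone family. Then for almost every $t\in J$ we have $\Sigma(u^t)=\emptyset$, and every free boundary of $u^t$ is a $C^1$ hypersurface in $U$. When $n=2$, the exceptional set of parameters has Hausdorff dimension at most $1/2$.
\end{theorem}

By scaling, the same conclusion holds for fixed boundary data and forces $tg_j$, for almost every $t>0$.

Theorem \ref{thm:main} follows from two results that hold in all dimensions. A \emph{blow-up} of a cluster $I$ at $x$ is a locally uniform limit of $\big(r_i^{-2}w_k(x+r_i\,\cdot)\big)_{k\in I}$ along a sequence $r_i\to0$.

\begin{theorem}\label{thm:structure}
Let $u$ be a minimizer.
\begin{enumerate}[(1)]
\item $\Sigma(u)$ is closed in $U$, and each $\Gamma_k\setminus\Sigma(u)$ is a $C^1$ hypersurface. If a cluster $I$ at $x$ is not singular, then there are a unit vector $\nu$ and numbers $b_k\ge0$ with
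\[
 w_k(x+y)=b_k(y\cdot\nu)_+^2+o(|y|^2),\qquad k\in I.
\]
Moreover, $b_k>0$ if and only if $x\in\Gamma_k$.
\item Suppose that $I$ is singular at $x$. For any blow-up of $I$ at $x$, the common zero set of its components is a linear subspace $P\ne\R^n$. The blow-up is invariant along $P$, and
\[
 \dist(y,P)=o(|y|)\quad\text{as }y\to0\text{ with }x+y\in\Lambda_I.
\]
\end{enumerate}
\end{theorem}

For $0\le j\le n-1$, let $\Sigma^j(u)$ be the set of points at which some singular cluster has a blow-up with $\dim P\le j$. Thus $\Sigma(u)=\Sigma^{n-1}(u)$.

\begin{theorem}\label{thm:strata}
Let $\{u^t\}_{t\in J}$ be a monotone family in any dimension. Then $\bigcup_t\Sigma^j(u^t)$ is contained in countably many $j$-dimensional Lipschitz graphs. Moreover:
\begin{enumerate}[(1)]
\item if $j\le1$, then $\{t:\Sigma^j(u^t)\neq\emptyset\}$ has Hausdorff dimension at most $j/2$;
\item if $j\ge2$, then $\mathcal H^{j-2}(\Sigma^j(u^t))=0$ for almost every $t$.
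\end{enumerate}
In particular, for almost every $t$, we have $\mathcal H^{n-3}(\Sigma(u^t))=0$ if $n\ge3$, and every blow-up of $u^t$ depends on only one variable if $n=4$.
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item One should not expect $C^{1,\alpha}$ in Theorem \ref{thm:main} when $m\ge3$. For three membranes, Savin--Yu \cite{SY2} showed that $C^{1,\log}$ is optimal at regular intersections and occurs under generic perturbations. In the cases treated in \cite{SY2,SY3}, their modulus of continuity is more precise than Theorem \ref{thm:structure}(1).
\item We do not prove that $\Sigma(u^t)$ is generically empty when $n\ge4$, and we do not classify the singular blow-ups. The proof uses the linearity of the Laplacian, so it does not cover the quasilinear operators of \cite{WZ1}.
\end{enumerate}
\end{remark}

\subsection{Background from the obstacle problem}

For $m=2$, the gap solves the classical obstacle problem, whose free boundary points were divided into regular and singular ones by Caffarelli \cite{C1,C2}. Schaeffer \cite{Sch} conjectured that the singular ones are generically absent. This was proved by Monneau \cite{Mon} for $n=2$, and by Figalli--Ros-Oton--Serra \cite{FRS} for $n\le4$. Recent preprints of Kim \cite{Kim} and Hu \cite{Hu} treat $n=5$ and $n=6$. For $m=2$, Theorem \ref{thm:main} therefore gives only a short new proof of a known result.

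Those works start from the fact that a singular blow-up is a quadratic polynomial, and then study the next terms of the expansion. For $m\ge3$ the singular blow-ups need not be polynomials, even in one dimension. For $m=3$, Savin--Yu \cite{SY2} observed that one type of singular intersection is removed by generic local perturbations. We are not aware of an earlier theorem that removes all singular points for some $m\ge3$.

\subsection{Idea of the proof}

We use two comparison principles, in two different sets of variables. The first is for the gaps $w_k$, and it carries \eqref{eq:monotone} into the interior. The second is for the partial sums $S_k$ of the membranes. In these variables, a convex combination of solutions is a supersolution. For three membranes, this second principle appears in \cite{SY2}.

Suppose that a cluster is in contact at $x$ for the parameter $t$, and at $x+y$ for a parameter $t'$ with $t'-t\gg|y|^2$. Take convex combinations of translates of the two solutions. By the $C^{1,1}$ estimate, the loss is of order $|y|^2$, whereas monotonicity gives a gain of order $t'-t$. A barrier argument then places a solid cone with vertex $x$ inside the contact set, so $x$ is not singular. Hence the parameter varies at most quadratically between singular points. A related estimate, linking second derivatives to the time derivative, is used for the thin Stefan problem in \cite{CCT}.

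The same barrier shows that the contact set at a singular point is tangent to the subspace $P$. Here the gain comes from strict convexity of the blow-up in the directions outside $P$. Thus the singular points of the whole family lie on Lipschitz graphs, and a Sard-type lemma finishes the proof.

\subsection{Outline}

Section \ref{sec:prelim} contains the equations and the two comparison principles. In Section \ref{sec:blowup}, we prove that blow-ups are convex and determine their contact sets. Theorem \ref{thm:structure} is proved in Section \ref{sec:structure}, and Theorems \ref{thm:strata} and \ref{thm:main} in Section \ref{sec:generic}. The Sard-type lemma is in the appendix.

\section{Preliminary}\label{sec:prelim}

In this section, we write the problem in the two sets of variables and prove a comparison principle for each.

\subsection{Two forms of the equations}

For $Z=(Z_1,\dots,Z_{m-1})$ we always set $Z_0=Z_m=0$, and define
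\[
 (\D Z)_k:=2Z_k-Z_{k-1}-Z_{k+1},\qquad 1\le k\le m-1.
\]
Inequalities between vectors are understood componentwise. The matrix $\D$ is positive definite, and $\D^{-1}$ has the positive entries $\min(k,l)(m-\max(k,l))/m$. The vector $q_k:=k(m-k)/2\ge1/2$ satisfies $\D q=(1,\dots,1)$.

For a minimizer, put $\mu_k:=\sum_{j\le k}(\Delta u_j-g_j)$. Lowering $u_1,\dots,u_k$ by the same nonnegative test function is admissible. Raising them slightly is also admissible inside $\{w_k>0\}$, and everywhere if $k=m$. Hence $\mu_m=0$ and, almost everywhere,
\begin{equation}\label{eq:w}
 \Delta w=\gamma-\D\mu,\qquad w\ge0,\qquad\mu\ge0,\qquad\mu_kw_k=0.
\end{equation}
From now on, a \emph{solution} is a $C^{1,1}_{loc}$ map $w$ satisfying \eqref{eq:w} for some $\mu$, with forces $\gamma_k\in C^{1,1}$ and $\gamma_k\ge\theta$. Set
\[
 S:=\D^{-1}w,\qquad F:=\D^{-1}\gamma\ge\theta q,\qquad\Lambda:=\{w=0\}.
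\]
Then $S_k\ge0$ and $\Lambda=\{S_k=0\}$ for each $k$. Since $\Delta S=F-\mu$, we have
\begin{equation}\label{eq:S}
 \D S=w\ge0,\qquad\Delta S_k\le F_k,\qquad\Delta S_k=F_k\ \text{ in }\{w_k>0\}.
\end{equation}

\begin{remark}\label{rmk:local}
Let $I=\{a+1,\dots,b-1\}$. Suppose that on some ball, $w_a>0$ (or $a=0$) and $w_b>0$ (or $b=m$). Then $\mu_a=\mu_b=0$ there, so $(w_k)_{k\in I}$ is itself a solution on that ball, with $b-a$ in place of $m$. To study a cluster at $x$, we may therefore assume that $w(x)=0$ and $\Lambda_I=\Lambda$.
\end{remark}

We recall the usual nondegeneracy. If $f\ge0$ is continuous, $\Delta f\ge\eta>0$ in $\{f>0\}$, and $z\in\overline{\{f>0\}}$, then
\begin{equation}\label{eq:nondeg}
 \sup_{B_r(z)}f\ge\frac{\eta r^2}{2n}.
\end{equation}
By \eqref{eq:w}, this applies to each $w_k$ with $\eta=\theta$.

\subsection{Comparison of the gaps}

\begin{lemma}\label{lem:gap}
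Let $w,w'$ be solutions with forces $\gamma,\gamma'$. Let $\sigma,\eta\ge0$ satisfy $(1+\sigma)\gamma_k-\gamma_k'\ge\eta$ for all $k$. Then
\[
 \Theta:=\sum_k\big((1+\sigma)w_k-w_k'\big)_+
\]
satisfies $\Delta\Theta\ge\eta\chi_{\{\Theta>0\}}$ in the sense of distributions.
\end{lemma}

\begin{proof}
Let $d:=(1+\sigma)w-w'$ and $\rho:=\mu'-(1+\sigma)\mu$. Then $\Delta d_k\ge\eta+(\D\rho)_k$. Put $E_k:=\{d_k>0\}\cup\{\rho_k>0\}$.

Where $d_k>0$, we have $\mu_k=0$ and so $\rho_k\ge0$. Where $\rho_k>0$, we have $w_k'=0$ and so $d_k\ge0$. Thus $\rho_k\chi_{E_k}=(\rho_k)_+$ and $E_k\subset\{d_k\ge0\}$, up to null sets. Since $\Delta d_k=0$ almost everywhere on $\{d_k=0\}$, Kato's inequality gives
\[
 \Delta(d_k)_+\ge\chi_{E_k}\Delta d_k
 \ge\eta\chi_{E_k}+2(\rho_k)_+-(\rho_{k-1})_+-(\rho_{k+1})_+.
\]
After summing over $k$, the terms containing $\rho$ add up to $(\rho_1)_++(\rho_{m-1})_+\ge0$.
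\end{proof}

For a monotone family, take $w=w^t$, $w'=w^{t'}$ and $\sigma=c(t'-t)$. Then $\Theta\in H_0^1(U)$ is nonnegative and subharmonic, so it vanishes. Therefore
\begin{equation}\label{eq:interior}
 w^{t'}\ge\big(1+c(t'-t)\big)w^t\quad\text{in }U,\qquad t<t'.
\end{equation}

\subsection{Comparison of the partial sums}

The next lemma adapts the quadratic barrier of \cite{C2}; a version of that barrier for three membranes is in \cite[Section 3]{SY2}. Put $c_0:=1/(16n)$.

\begin{lemma}\label{lem:barrier}
Let $w$ be a solution near $\overline B_{2r}(z)$, and let $\sigma\in(0,1]$. Suppose that $Z\in C^{1,1}(\overline B_r(z);\R^{m-1})$ satisfies $Z(z)=0$ and, in $B_r(z)$,
\[
 \D Z\ge0,\qquad\Delta Z_k\le F_k+c_0\theta\sigma,\qquad
 Z_k\ge(1+\sigma)S_k-c_0\theta\sigma r^2.
\]
Then $B_{c_1\sigma}(z)\subset\Lambda$. Here $c_1>0$ depends only on $n,\theta,r$ and the Lipschitz constants of $S$ and $F$ in $B_{2r}(z)$.
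\end{lemma}

\begin{proof}
Write $f^\xi:=f(\cdot+\xi)$. Choose $c_1\le r$ so that, whenever $|\xi|<c_1\sigma$,
\[
 2|S^\xi_k-S_k|\le c_0\theta\sigma r^2,\qquad
 |F_k^\xi-F_k|\le c_0\theta\sigma\quad\text{in }B_r(z).
\]
Fix such a $\xi$, and define
\[
 Y_k(x):=Z_k(x)-(1+\sigma)S_k^\xi(x)+\frac{\theta\sigma q_k}{4n}|x-z|^2.
\]
As $q_k\ge1/2$, we have $Y_k\ge0$ on $\partial B_r(z)$. On $\{w_k^\xi=0\}$ we have $(\D Y)_k\ge0$. On $\{w_k^\xi>0\}$, by \eqref{eq:S},
\[
 \Delta Y_k\le2c_0\theta\sigma-\sigma F_k^\xi+\frac{\theta\sigma q_k}{2}
 \le\theta\sigma\Big(\frac18-\frac{q_k}2\Big)<0.
\]
Suppose that the minimum of $Y_k(x)$ over $k$ and $x$ is negative. Choose a minimizing pair $(x,k)$ with $k$ as large as possible. Then $x$ is an interior point and $(\D Y)_k(x)<0$, so $w_k^\xi(x)>0$. But a strictly superharmonic function has no interior minimum. Hence $Y\ge0$, and evaluating at $z$ gives $S(z+\xi)=0$.
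\end{proof}

We will use the following observation. If $y\in\R^n$, $\epsilon>0$, and
\begin{equation}\label{eq:cone}
 B_{\epsilon\lambda}(x+\lambda y)\subset\Lambda\quad\text{for all }\lambda\in(0,1/2],
\end{equation}
then $\Lambda$ does not have density zero at $x$.

\section{The contact sets of blow-ups}\label{sec:blowup}

In this section, $w$ is a solution near the origin with $w(0)=0$. We show that every blow-up is convex in the variables $S$, and that its contact set is either a half-space or a subspace.

\subsection{Homogeneity}

Since $w\ge0$, we have $Dw(0)=0$. The rescalings $S^r:=r^{-2}S(r\,\cdot)$ are therefore locally bounded in $C^{1,1}$, and they have forces $F^r:=F(r\,\cdot)$. Along a sequence $r_i\to0$, we write $S^i,w^i,F^i,\Lambda^i$ for the rescaled objects. After passing to a subsequence, $S^i\to S^\infty$ in $C^1_{loc}(\R^n)$, and the rescalings of $\mu$ converge weakly-$*$. So $w^\infty:=\D S^\infty$ is a solution on $\R^n$ with the constant forces $\gamma(0)$. By \eqref{eq:nondeg},
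\begin{equation}\label{eq:nontrivial}
 w_k^\infty\not\equiv0\quad\text{if and only if}\quad0\in\Gamma_k.
\end{equation}

\begin{lemma}\label{lem:homog}
Every blow-up is homogeneous of degree two.
\end{lemma}

\begin{proof}
This is the argument of Weiss \cite{We}, as in \cite{SY1}. Write $\langle A,B\rangle:=\sum_kA_k(\D B)_k$, and define the bounded function
\[
 \mathcal W(r):=\int_{B_1}\Big(\sum_{l=1}^n\langle\partial_lS^r,\partial_lS^r\rangle+2\langle F(0),S^r\rangle\Big)-2\int_{\partial B_1}\langle S^r,S^r\rangle.
\]
Let $R^r(z):=z\cdot DS^r-2S^r=r\partial_rS^r$. Since $w_k$ and $Dw_k$ vanish where $\mu_k>0$, we have $\langle\mu(r\,\cdot),R^r\rangle=0$. Integration by parts then gives
\[
 r\mathcal W'(r)=2\int_{\partial B_1}\langle R^r,R^r\rangle+2\int_{B_1}\langle F(0)-F^r,R^r\rangle.
\]
The last term is $O(r)$. Hence $r^{-1}\int_{\partial B_1}\langle R^r,R^r\rangle$ is integrable near $r=0$, and so $z\cdot DS^\infty=2S^\infty$.
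\end{proof}

\subsection{Lower bounds for second differences}

The convexity argument below follows \cite{C1,C2}, with an additional minimum over the index $k$. For a unit vector $e$ and $h>0$, put
\[
 \delta^2_{h,e}f(z):=\frac{f(z+he)+f(z-he)-2f(z)}{h^2}.
\]
Fix a convergent sequence $S^i\to S^\infty$ and a unit vector $v$. Define
\begin{equation}\label{eq:H}
 H_k(z):=\lim_{\epsilon\to0}\ \inf\big\{\delta^2_{h,e}S_k^i(z'):\ i\ge1/\epsilon,\ |z'-z|\le\epsilon,\ |e-v|\le\epsilon,\ 0<h\le\epsilon\big\}.
\end{equation}
These functions are bounded and lower semicontinuous, and $H_0=H_m=0$. If $H_k>a$ on a compact set, then $\delta^2_{h,e}S_k^i>a$ on that set for all large $i$, small $h$, and $e$ close to $v$.

\begin{lemma}\label{lem:propagate}
Let $a\le0$, and suppose that $H_l\ge a$ in $\R^n$ for all $l$. Suppose that $H_k(z)=a$ for some $1\le k\le m-1$, and that
\[
 H_{k-1}(z)+H_{k+1}(z)>2a\qquad\text{or}\qquad w_k^\infty(z)>0.
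\]
Then, in a neighborhood of $z$, we have $H_k\equiv a$ and $\partial_{vv}S_k^\infty=a$ almost everywhere.
\end{lemma}

\begin{proof}
Along a subsequence, choose $z_i\to z$, $e_i\to v$ and $h_i\to0$ so that $W^i:=\delta^2_{h_i,e_i}S^i$ satisfies $W_k^i(z_i)\to a$. By \eqref{eq:S},
\[
 (\D W^i)_k\ge0\ \text{ on }\{w_k^i=0\},\qquad
 \Delta W_k^i\le\delta^2_{h_i,e_i}F_k^i\le Cr_i^2\ \text{ in }\{w_k^i>0\}.
\]
Under either hypothesis, there are $\rho,\epsilon>0$ such that, for large $i$,
\[
 B_{2\rho}(z)\cap\{W_k^i<a+\epsilon\}\subset\{w_k^i>0\}.
\]
Therefore $f_i:=\min(W_k^i-a,\epsilon)$ satisfies $\Delta f_i\le Cr_i^2$ in $B_{2\rho}(z)$. Also $f_i\ge-o(1)$ there, and $f_i(z_i)\to0$. The mean value inequality gives $f_i\to0$ in $L^1(B_\rho(z))$.

After passing to a further subsequence, $W_k^i\to a$ almost everywhere in $B_\rho(z)$. The $W_k^i$ are uniformly bounded and converge to $\partial_{vv}S_k^\infty$ as distributions, so $\partial_{vv}S_k^\infty=a$ in this ball. Moreover, $H_k\le a$ almost everywhere in the ball, and hence everywhere in it by lower semicontinuity.
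\end{proof}

\begin{proposition}\label{prop:convex}
For every blow-up sequence and every $v$, we have $H_k\ge0$ for all $k$. In particular, each $S_k^\infty$ is convex.
\end{proposition}

\begin{proof}
Let
\[
 a:=\lim_{\epsilon\to0}\ \inf\big\{\delta^2_{h,e}S_k(x):\ |x|\le\epsilon,\ 0<h\le\epsilon,\ |e|=1,\ 0\le k\le m\big\}\le0.
\]
By scaling, $H_k\ge a$ for every blow-up sequence and every $v$. It suffices to show that $a=0$.

Suppose that $a<0$. Take a minimizing sequence $(x_i,h_i,e_i,k)$ with $k$ fixed and $e_i\to v$, and blow up along a subsequence of $r_i:=(|x_i|+h_i)^{1/2}$. For this blow-up sequence, $H_k(0)=a$.

Now let $k$ be the largest index for which $\{H_k=a\}$ is nonempty. Then $1\le k\le m-1$ and $H_{k+1}>a$ everywhere. The set $\{H_k=a\}$ is closed by lower semicontinuity, and open by Lemma \ref{lem:propagate}. So it is all of $\R^n$, and $\partial_{vv}S_k^\infty=a<0$ almost everywhere. This contradicts $S_k^\infty\ge0$.
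\end{proof}

\subsection{A dichotomy}

\begin{proposition}\label{prop:dichotomy}
Let $w^\infty\not\equiv0$ be a blow-up, with contact set $\Lambda^\infty$. Exactly one of the following holds:
\begin{enumerate}[(a)]
\item $w_k^\infty(z)=b_k(z\cdot\nu)_+^2$ for a unit vector $\nu$ and numbers $b_k\ge0$;
\item $\Lambda^\infty$ is a proper linear subspace, and $w^\infty$ is invariant along it.
\end{enumerate}
\end{proposition}

\begin{proof}
We drop the superscript $\infty$. The set $\Lambda$ is a closed convex cone. If $-e\in\Lambda$, then the convex function $S_k$ vanishes on the ray through $-e$, and so $\partial_eS_k\ge0$ in $\R^n$. In particular, $S$ is invariant along the subspace $P:=\Lambda\cap(-\Lambda)$. If $\Lambda=P$, then (b) holds. Otherwise, let $e$ be any vector with $-e\in\Lambda\setminus P$, so that $e\notin\Lambda$.

\medskip
\noindent\emph{Step 1: $\partial_eS_k>0$ outside $\Lambda$, for $1\le k\le m-1$.}

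The set $\R^n\setminus\Lambda$ is connected. Indeed, the ray in direction $e$ from any of its points stays outside $\Lambda$, and eventually enters a narrow cone around $e$ that misses $\Lambda$.

Let $\mathcal Z$ be the set of $z\notin\Lambda$ such that $\partial_eS_k(z)=0$ for some $1\le k\le m-1$. It is relatively closed. We claim that it is open. Given such $z$ and $k$, choose the index $j$ closest to $k$ with $w_j(z)>0$. If $w_l(z)=0$, then $(\D\partial_eS)_l(z)=\partial_ew_l(z)=0$. As $\partial_eS\ge0$, the vanishing of $\partial_eS_l(z)$ then implies that of $\partial_eS_{l\pm1}(z)$. Moving from $k$ to $j$, we obtain $\partial_eS_j(z)=0$. Near $z$, the function $\partial_eS_j$ is harmonic and nonnegative, so it vanishes there. This proves the claim.

By homogeneity, $\partial_eS_k(e)=2S_k(e)>0$ for all $k$. Thus $e\notin\mathcal Z$, and $\mathcal Z$ is empty.

\medskip
\noindent\emph{Step 2: $-e$ is an interior point of $\Lambda$.}

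Let $Z:=S(\cdot+e/2)$. Then $Z(-e)=0$, $\D Z\ge0$, $\Delta Z\le F$ and $Z\ge S$. By Step 1, $Z_k>S_k$ outside $\Lambda$. Hence there is $\sigma\in(0,1]$ with $Z\ge(1+\sigma)S$ on the compact set
\[
 \overline B_1(-e)\cap\{\max_kS_k\ge c_0\theta\}.
\]
On the rest of $B_1(-e)$, we have $Z_k\ge S_k\ge(1+\sigma)S_k-c_0\theta\sigma$. Lemma \ref{lem:barrier} now gives the assertion.

\medskip
By Step 2, $\Lambda\ne\R^n$ has nonempty interior and $\partial\Lambda\subset P$. So $P$ disconnects $\R^n$. It is therefore a hyperplane, and $\Lambda$ is a half-space. Invariance along $P$ and homogeneity give (a).
\end{proof}

\section{Regular and singular points}\label{sec:structure}

This section contains the proof of Theorem \ref{thm:structure}. We keep the assumption $w(0)=0$ until the final argument.

\subsection{Directional monotonicity at regular points}

The following is the analogue for $m$ membranes of the directional monotonicity in \cite{C2}.

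\begin{lemma}\label{lem:regular}
Suppose that some blow-up has the form (a) of Proposition \ref{prop:dichotomy}. Then for every $\delta\in(0,1)$ there is $r>0$ such that
\[
 \partial_ew_k\ge0\quad\text{in }B_r
\]
for all $k$ and all unit vectors $e$ with $e\cdot\nu\ge\delta$.
\end{lemma}

\begin{proof}
For such $e$, we have $\partial_ew_k^\infty\ge\delta w_k^\infty$ in $B_2$. Hence $\partial_ew_k^i\ge\delta w_k^i-\epsilon_i$ in $B_2$, where $0<\epsilon_i\to0$ independently of $e$. For $0<s\le\epsilon_i$, the uniform $C^{1,1}$ bound gives
\[
 \Theta:=\sum_k\big((1+\delta s)w_k^i-w_k^i(\cdot+se)\big)_+\le C\epsilon_is\quad\text{in }B_{3/2}.
\]
The forces of $w^i$ and $w^i(\cdot+se)$ differ by at most $Cr_is$. For large $i$, Lemma \ref{lem:gap} therefore applies with $\sigma=\delta s$ and $\eta=\delta\theta s/2$. If $\Theta$ were positive at a point of $B_1$, then \eqref{eq:nondeg} would give $C\epsilon_i\ge\delta\theta/(16n)$. So for large $i$ we have $\Theta=0$ in $B_1$. Letting $s\to0$, we obtain the lemma with $r=r_i$.
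\end{proof}

In the situation of Lemma \ref{lem:regular}, $\Lambda$ contains a truncated open cone with vertex $0$. Conversely, if $\Lambda$ does not have density zero at $0$, then uniform convergence shows that some blow-up has a contact set of positive measure. Together with \eqref{eq:nontrivial} and Proposition \ref{prop:dichotomy}, this yields the following alternative:
\begin{itemize}
\item if $\Lambda$ has density zero at $0$, then every blow-up is of type (b);
\item otherwise, either $w$ vanishes near $0$, or some blow-up is of type (a).
\end{itemize}

\subsection{The contact set at singular points}

\begin{proposition}\label{prop:tangent}
Suppose that $\Lambda$ has density zero at $0$, and let $P$ be the contact set of a blow-up. Then $\dist(y,P)=o(|y|)$ as $y\to0$ in $\Lambda$.
\end{proposition}

\begin{proof}
Fix a unit vector $v\notin P$. By compactness of the sphere, it suffices to show that $se\notin\Lambda$ for all small $s>0$ and all unit vectors $e$ close to $v$. Define $H$ by \eqref{eq:H}, using the given blow-up sequence.

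\medskip
\noindent\emph{Step 1: $H_k>0$ outside $P$, for $1\le k\le m-1$.}

Let $\mathcal Z$ be the set of $z\notin P$ at which one of $H_1,\dots,H_{m-1}$ vanishes. By Proposition \ref{prop:convex} and lower semicontinuity, it is relatively closed. Let $z\in\mathcal Z$. If some $H_l(z)$ is positive, we can choose $1\le k\le m-1$ with $H_k(z)=0<H_{k-1}(z)+H_{k+1}(z)$. If all of them vanish, choose $k$ with $w_k^\infty(z)>0$. In both cases, Lemma \ref{lem:propagate} with $a=0$ gives
\begin{equation}\label{eq:flat}
 H_k\equiv0\quad\text{and}\quad\partial_{vv}S_k^\infty=0\quad\text{near }z.
\end{equation}
So $\mathcal Z$ is a union of components of $\R^n\setminus P$. Each component contains $v$ or $-v$. However, \eqref{eq:flat} cannot hold at $z=\pm v$, since $S_k^\infty(sz)=s^2S_k^\infty(z)$ for $s>0$ and $S_k^\infty(z)>0$. Thus $\mathcal Z=\emptyset$.

\medskip
\noindent\emph{Step 2: Strict convexity at a fixed scale.}

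Put $\delta:=c_0\theta/4$, and let
\[
 A:=\delta+\max_k\max_{\overline B_3}S_k^\infty,\qquad
 Q:=\overline B_3\cap\{\max_kS_k^\infty\ge\delta\}.
\]
By Step 1, there is $\beta\in(0,1)$ with $H_k>\beta A$ on $Q$ for $1\le k\le m-1$. Also $H_k>-\beta\delta$ everywhere. We can therefore fix $i$ so large that, for all $e$ close to $v$, the following hold almost everywhere in $B_3$:
\[
 |S_k^i-S_k^\infty|\le\delta,\qquad|D^2F_k^i|\le\beta\delta,\qquad
 \partial_{ee}S_k^i\ge
 \begin{cases}\beta A&\text{on }Q,\\-\beta\delta&\text{off }Q.\end{cases}
\]
We have $S_k^i\le A$ in $B_3$, and $S_k^i\le2\delta$ off $Q$. Hence
\begin{equation}\label{eq:strict}
 \partial_{ee}S_k^i\ge\beta(S_k^i-3\delta)\quad\text{almost everywhere in }B_3.
\end{equation}

\medskip
\noindent\emph{Step 3: Constructing a cone in the contact set.}

Let $M$ be the Lipschitz constant of $S^i$ in $B_3$. Suppose that $y=se\in\Lambda^i$, with $e$ as in Step 2, $0<s\le1/2$ and $Ms\le\delta$. For $\lambda\in(0,1/2]$, set
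\[
 Z(z):=(1-\lambda)S^i(z-\lambda y)+\lambda S^i(z+(1-\lambda)y),\qquad
 \sigma:=\frac{\beta\lambda(1-\lambda)s^2}{2}.
\]
Then $Z(\lambda y)=0$ and $\D Z\ge0$. By \eqref{eq:S}, \eqref{eq:strict} and Taylor's formula, in $B_1(\lambda y)$ we have
\[
 \Delta Z_k\le F_k^i+\delta\sigma,\qquad
 Z_k\ge S_k^i+\sigma(S_k^i-3\delta-Ms)\ge(1+\sigma)S_k^i-c_0\theta\sigma.
\]
Lemma \ref{lem:barrier} gives $B_{c_1\sigma}(\lambda y)\subset\Lambda^i$, with $c_1$ independent of $\lambda$. As $\sigma\ge\beta s^2\lambda/4$, this is \eqref{eq:cone} for $\Lambda^i$ at the origin. It contradicts the assumption that $\Lambda$ has density zero there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
By Remark \ref{rmk:local}, the results above apply to each cluster. Part (2) follows from Propositions \ref{prop:dichotomy} and \ref{prop:tangent}.

For (1), let $I$ be a nonsingular cluster at $x$. We may assume that $(w_k)_{k\in I}$ does not vanish identically near $x$, so that Lemma \ref{lem:regular} applies. Put $C_\delta:=\{y:y\cdot\nu>\delta|y|\}$. For $x'$ near $x$ and $k\in I$, monotonicity shows that, locally,
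\[
 w_k(x')=0\ \Longrightarrow\ x'-C_\delta\subset\{w_k=0\},\qquad
 x'\in\Gamma_k\ \Longrightarrow\ x'+C_\delta\subset\{w_k>0\}.
\]
The first implication shows that no cluster contained in $I$ is singular at a point near $x$. Every cluster at a point near $x$ is contained in a cluster at $x$, so $\Sigma(u)$ is closed.

If $x\in\Gamma_k\setminus\Sigma(u)$, the two implications show that near $x$ the set $\Gamma_k$ is a Lipschitz graph over $\nu^\perp$, with constant $\delta/\sqrt{1-\delta^2}$. Since $\delta$ is arbitrary, this graph is differentiable at $x$. The same reasoning applies at the nearby points of $\Gamma_k$, and the Lipschitz bound shows that their normals tend to $\nu$ as they approach $x$. Hence $\Gamma_k\setminus\Sigma(u)$ is of class $C^1$.

Finally, every blow-up of $I$ at $x$ is nondecreasing in all directions $e$ with $e\cdot\nu>0$. It therefore has the form $b_k(z\cdot\nu)_+^2$, and $b_k>0$ exactly when $x\in\Gamma_k$, by \eqref{eq:nontrivial}. On $\{z\cdot\nu>0\}$, equation \eqref{eq:w} reads $2b=\gamma(x)-\D\mu$. Here $\mu_k=0$ if $x\in\Gamma_k$, and $b_k=0$ otherwise. As $\D$ is positive definite, these conditions determine $\mu$ and $b$. So the blow-up is unique, which gives the expansion.
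\end{proof}

\section{Generic regularity}\label{sec:generic}

In this section, we compare different members of a monotone family and prove the main theorems.

\subsection{Quadratic separation}

\begin{proposition}\label{prop:separation}
Let $w,\widetilde w$ be solutions near $\overline B_{4r}(x)$ with the same forces. Suppose that
\[
 \widetilde w\ge(1+s)w\quad\text{in }B_{4r}(x)
\]
for some $s\in(0,1]$, that $w(x)=0$, and that $\Lambda=\{w=0\}$ has density zero at $x$. If $|y|\le r$ and $\widetilde w(x+y)=0$, then
\[
 s\le C|y|^2.
\]
The constant $C$ depends only on $n,\theta,r$ and the $C^{1,1}$ norms of $S$ and $F$ in $B_{4r}(x)$. In particular, it does not depend on $\widetilde w$.
\end{proposition}

\begin{proof}
Suppose that $|y|^2\le\epsilon s$, where $\epsilon\in(0,1)$ will be chosen small. Let $\widetilde S:=\D^{-1}\widetilde w\ge(1+s)S$. For $\lambda\in(0,1/2]$, define
\[
 Z(z):=(1-\lambda)S(z-\lambda y)+\lambda\widetilde S(z+(1-\lambda)y),\qquad z\in B_r(x+\lambda y).
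\]
Then $Z(x+\lambda y)=0$ and $\D Z\ge0$. For any $f\in C^{1,1}$,
\[
 \big|(1-\lambda)f(z-\lambda y)+\lambda f(z+(1-\lambda)y)-f(z)\big|\le\lambda|y|^2\|D^2f\|_{L^\infty}.
\]
Applying this to $F_k$ and to $S_k$, we obtain
\begin{align*}
 \Delta Z_k(z)&\le F_k(z)+C\lambda|y|^2,\\
 Z_k(z)&\ge S_k(z)-C\lambda|y|^2+\lambda s\,S_k(z+(1-\lambda)y)\\
 &\ge(1+\lambda s)S_k(z)-C\lambda(|y|^2+s|y|).
\end{align*}
Both error terms are at most $C\sqrt\epsilon\,\lambda s$. For small $\epsilon$, Lemma \ref{lem:barrier} applies with $\sigma=\lambda s$. It gives
\[
 B_{c_1s\lambda}(x+\lambda y)\subset\Lambda\quad\text{for all }\lambda\in(0,1/2].
\]
This is \eqref{eq:cone}, a contradiction. Hence $s<\epsilon^{-1}|y|^2$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:strata}]
After decreasing $c$ in \eqref{eq:monotone}, we may assume that $c|J|\le1$. Write $\Lambda_I^t$ for the contact sets of $u^t$. Fix a countable dense family $\mathcal P$ of $j$-dimensional subspaces of $\R^n$.

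Let $x\in\Sigma^j(u^t)$, and let $I$ be a singular cluster at $x$ that has a blow-up whose contact set has dimension at most $j$. We claim that there are $P\in\mathcal P$ and an integer $N\geq1$ such that, for $|y|\le1/N$,
\begin{align}
 x+y\in\Lambda_I^t\quad&\Longrightarrow\quad\dist(y,P)\le|y|/2,\label{eq:one}\\
 x+y\in\Lambda_I^{t'}\text{ and }t'>t\quad&\Longrightarrow\quad t'-t\le N|y|^2.\label{eq:two}
\end{align}
The first property follows from Theorem \ref{thm:structure}(2). For the second, choose a ball $\overline B_{4r}(x)\subset U$ on which the gaps of $u^t$ adjacent to $I$ are positive. By \eqref{eq:interior}, the same gaps of $u^{t'}$ are positive there for all $t'>t$. By Remark \ref{rmk:local}, both $(w_k^t)_{k\in I}$ and $(w_k^{t'})_{k\in I}$ are solutions on this ball. Proposition \ref{prop:separation}, with $s=c(t'-t)$, now gives \eqref{eq:two}.

Divide the pairs $(x,t)$ with $x\in\Sigma^j(u^t)$ into countably many classes. Within a class, we require that $I$, $P$ and $N$ are the same, and that $x$ lies in a fixed cube of diameter less than $1/N$. Let $\pi$ be the orthogonal projection onto $P$.

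Take two pairs $(x,t)$ and $(x',t')$ in one class, with $t\le t'$. By \eqref{eq:interior}, we have $x'\in\Lambda_I^{t'}\subset\Lambda_I^t$. So \eqref{eq:one} and \eqref{eq:two} give
\[
 |x'-x|\le2|\pi x'-\pi x|,\qquad|t'-t|\le4N|\pi x'-\pi x|^2.
\]
Thus the class has the form $\{(X(p),\tau(p)):p\in A\}$ for a bounded set $A\subset P$. The map $X$ is Lipschitz with $\pi\circ X=\mathrm{id}$, and
\[
 |\tau(p)-\tau(p')|\le4N|p-p'|^2.
\]
In particular, $X(A)$ lies in a Lipschitz graph over $P$. The part of $\Sigma^j(u^t)$ that belongs to this class is $X(\tau^{-1}(t))$. Statements (1) and (2) follow from Lemma \ref{lem:sard}, after taking the union over all classes.

For the last assertion, take $j=n-1$. When $n=4$, statement (2) with $j=2$ also shows that $\Sigma^2(u^t)=\emptyset$ for almost every $t$. For such $t$, Theorem \ref{thm:structure} shows that every blow-up is invariant along a hyperplane.
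\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:strata} with $j=n-1\le2$. Since $\mathcal H^0$ is the counting measure, $\Sigma(u^t)$ is empty for almost every $t$. If $n=2$, this holds outside a set of Hausdorff dimension at most $1/2$. For these parameters, every $\Gamma_k$ is a $C^1$ hypersurface by Theorem \ref{thm:structure}(1).
\end{proof}

\appendix
\section{A Sard-type lemma}

The density argument below is the one behind the $C^{1,1}$ version of Sard's theorem; see \cite{Bat}. We include the proof because our function is defined only on a subset.

\begin{lemma}\label{lem:sard}
Let $A\subset\R^j$ be bounded. Suppose that $\tau:A\to\R$ satisfies
\[
 |\tau(p)-\tau(p')|\le L|p-p'|^2\quad\text{for all }p,p'\in A.
\]
Then $\tau(A)$ has Hausdorff dimension at most $j/2$. If $j\ge2$, then $\mathcal H^{j-2}(\tau^{-1}(t))=0$ for almost every $t$.
\end{lemma}

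\begin{proof}
We can cover $A$ by $C\rho^{-j}$ cubes of diameter $\rho$, and the image of each lies in an interval of length $L\rho^2$. This proves the first claim.

For the second, extend $\tau$ continuously to $\overline A$, so that we may assume $A$ is compact. Let $p$ be a Lebesgue density point of $A$, and let $N$ be a positive integer. If $p'\in A$ is close enough to $p$, each point $p+\frac iN(p'-p)$, $0\le i\le N$, is within $|p'-p|/N$ of $A$. Joining $p$ to $p'$ through $N-1$ such points of $A$, we get
\[
 |\tau(p')-\tau(p)|\le N\cdot L\Big(\frac{3|p'-p|}{N}\Big)^2=\frac{9L}{N}|p'-p|^2.
\]
Hence $\tau(p')-\tau(p)=o(|p'-p|^2)$ at almost every $p\in A$.

Given $\epsilon\in(0,1)$, we can therefore choose $\rho\in(0,\epsilon)$ so that the closed set
\[
 A_\rho:=\big\{p\in A:\ |\tau(p')-\tau(p)|\le\epsilon|p'-p|^2\ \text{ for all }p'\in A\cap B_\rho(p)\big\}
\]
satisfies $|A\setminus A_\rho|<\epsilon$. Cover $A_\rho$ by cubes of diameter less than $\rho$ and total volume at most $C$. Cover $A\setminus A_\rho$ by cubes of diameter less than $\rho$ and total volume at most $2\epsilon$.

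In this way, $A$ is a countable union of sets $E_i$, each contained in a cube of diameter $d_i<\epsilon$. Moreover, $\tau(E_i)$ lies in an interval $J_i$, and
\[
 \sum_id_i^{j-2}|J_i|\le C\epsilon.
\]
The function $f_\epsilon:=\sum_id_i^{j-2}\chi_{J_i}$ thus has integral at most $C\epsilon$. For every $t$, the sets $E_i$ with $t\in J_i$ cover $\tau^{-1}(t)$. Taking $\epsilon=1/l$, we obtain
\[
 \mathcal H^{j-2}(\tau^{-1}(t))\le C\liminf_{l\to\infty}f_{1/l}(t).
\]
By Fatou's lemma, the right-hand side vanishes for almost every $t$.
\end{proof}

\end{document}
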